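# Information Rents Do Not Add Up under Rational Inattention

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a designer who faces rationally inattentive agents and knows neither their information costs nor the equilibrium they will play. Denti and Ravid (2023) show that if costs are only assumed to be monotone, rational inattention generically predicts the same behavior as exogenous information. We assume that attention can be redirected from one question to another at a bounded markup. Entropy costs and capacity constraints have this property at every scale, and so do all bounded costs. We then determine the optimal profit guarantee in every finite quasilinear environment. It is the profit from a worst-case screening problem with a *single* informed agent, in which everyone else surrenders her entire surplus. In particular, with two bidders, one prior-free mechanism extracts nearly the whole surplus of a common-value good in every equilibrium. This is impossible with exogenous information, and with costs that are merely monotone.

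## 1. Introduction

Informed agents earn rents. A designer who does not know what agents know must allow for the possibility that all of them earn rents at once. The literature on informationally robust mechanism design measures the resulting loss, treating information as given.

The theory of rational inattention (Sims, 2003) holds instead that agents choose what to learn. Denti and Ravid (2023) ask what this theory predicts in games when the learning technology is unknown. They find that in generic games it produces essentially the same outcomes as exogenous information. This suggests that a designer who cares about profit can ignore how information is obtained. We show that, for the technologies most often used to model inattention, the opposite is true.

**Example 1.** A seller has one good and two bidders, Ada and Ben. The good is worth the same to both, either 0 or 1 with equal probability. The expected surplus is $0.5$. With exogenous information, the best revenue that any mechanism can guarantee is about $0.25$ (Brooks and Du, 2021).

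Suppose instead that the bidders pay for information in proportion to mutual information. The seller knows neither their unit costs nor what they can learn about besides the value. We construct a mechanism that raises at least $0.49$, for all such costs and in every equilibrium.

The property that matters is that attention is *fungible*. An agent who can afford to learn something about one question can learn something about another, at a cost that exceeds the original by a bounded markup. We place no bound on the level of costs. Some agents may learn everything for free while others can learn nothing, and the designer need not know which is which.

Theorem 1 finds the optimal guarantee under this assumption. It covers any number of agents and any finite quasilinear environment, including multi-good auctions, interdependent values, externalities and public goods. Imagine that agent $k$ alone observes a signal, and that the designer collects the full expected value of everyone else. Let $R_k$ be the designer's optimal profit when that signal is least favorable to her. The optimal guarantee is

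$$R=\min_k R_k .$$

Thus the designer loses only what the most troublesome agent could cost her alone. If no agent is indispensable, she loses nothing. Theorem 2 shows that in auctions the mechanism need not depend on the distribution of values.

**Example 1 (Continued).** The seller offers the good to Ben and invites Ada to bet on whether he accepts. Ben's price is a very large multiple of Ada's bet. The odds are set so that Ben must decline with a small probability in equilibrium.

Ben can earn a rent only if his decision depends on the state. If it does, and Ada is capable of learning, she can turn her attention to predicting him and win a large sum. So a capable Ada eliminates Ben's rent. An incapable Ada does not, but then she is herself a safe buyer.

To tell these cases apart, the seller offers Ben a small extra share at a premium. He takes it only when he expects a rent. When he does, Ada receives a large rebate for taking the good away from him.

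There is no conflict with Denti and Ravid's theorem. They fix a game and then vary the technology, so information that would upset an outcome can always be made prohibitively expensive relative to the stakes. Here the designer chooses the stakes. Proposition 2 confirms that full extraction fails over their entire class of technologies.

Like other surplus-extraction results, ours relies on risk neutrality and unlimited liability, and the bets are very large. It identifies the limit of what a designer can guarantee. We do not propose it as a practical auction.

**Related literature.** We use the model of information acquisition of Denti and Ravid (2023), and the guarantee criterion and participation constraint of Brooks and Du (2021, 2024). With exogenous information and common values, the guarantee approaches the full surplus only as the number of bidders grows (Du, 2018). We need two bidders. Our benchmark $R_k$ is a version of the problem of Roesler and Szentes (2017). Lemma 1, which concerns a single agent, adapts the bounding programs of Brooks and Du (2024). The new step is Proposition 1, which reduces many agents to one.

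Crémer and McLean (1988) use side bets to extract the surplus when the distribution of types is known and a favorable equilibrium is selected. Obara (2008) and Bikhchandani (2010) show that hidden actions and information acquisition can obstruct that result. Our bets are not calibrated to any distribution, and information acquisition is what makes them work. Crémer and Khalil (1992) study contracts that deter a single agent from learning. The use of rare deviations to sustain monitoring appears in Legros and Matthews (1993) and Rahman (2012).

Larionov, Pham, Yamashita and Zhu (2025) implement any social choice rule with four or more agents who can costlessly acquire signals independent of the state. Pei and Strulovici (2021) study implementation with costly learning under small payoff perturbations. These papers construct a good equilibrium, whereas we bound all equilibria.

Fungibility is in the spirit of the invariance properties studied by Caplin, Dean and Leahy (2022) and Hébert and La'O (2023), but it allows a markup.

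## 2. Setup

**Environment.** There are a designer, indexed $0$, and agents $1,\dots,n$, with $n\ge2$. A payoff state $\theta$ is drawn from a finite set $\Theta$ according to a full-support prior $\pi$. There is a finite set $Y$ of alternatives, including a status quo $y_0$.

Party $i$ has value $v_i(y,\theta)$, extended linearly to lotteries, with $v_i(y_0,\theta)=0$. We normalize the agents' values to lie in $[-1,1]$. If agent $i$ pays $t_i$, her **gross payoff** is $v_i-t_i$. The designer's **profit** is $v_0+\sum_i t_i$. The **ex-ante surplus** is

$$W=\max_{y\in Y}\ \mathbb E\sum_{i=0}^n v_i(y,\theta).$$

**Mechanisms.** A mechanism gives each agent a finite set of messages, and maps message profiles to lotteries over $Y$ and payments. Each agent must have an **exit message**, which gives her a nonnegative gross payoff in every state, whatever the others send.

**Information Technologies.** A technology first specifies a finite-valued random variable $z$, which may be correlated with $\theta$. Write $\omega=(z,\theta)$, let $\Omega$ be its support, and let $\rho$ be its distribution. An experiment is a map $\xi:\Omega\to\Delta(X)$ for some finite set $X$.

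The technology also gives each agent $i$ a set $\mathcal E_i$ of feasible experiments and a cost function $C_i:\mathcal E_i\to\mathbb R_+$. At least one experiment costs zero. Agents' signals are independent conditional on $\omega$.

Following Denti and Ravid, a technology represents **rational inattention** if garblings of feasible experiments are feasible, and costs are weakly increasing in the Blackwell order and strictly increasing in its strict part. It is **unconstrained** if, in addition, every experiment is feasible.

**Equilibrium.** Given a mechanism and a technology, each agent covertly chooses an experiment, observes its signal and sends a message. She maximizes her expected gross payoff minus her information cost. Agents may randomize over finitely many experiments. The solution concept is Nash equilibrium. Equilibria exist under the usual compactness and continuity conditions, for instance with costs proportional to mutual information.

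**Fungible Attention.** A **redirection** is a Markov kernel $\Gamma:\Omega\to\Delta(\Omega)$ that preserves the prior, so that $\sum_\omega\rho(\omega)\Gamma(\omega'|\omega)=\rho(\omega')$. Given an experiment $\xi$, define

$$(\Gamma\xi)(x|\omega)=\sum_{\omega'}\Gamma(\omega'|\omega)\,\xi(x|\omega').$$

This experiment feeds a different input, with the same distribution, into the same instrument. For $\Lambda\ge1$, a technology is **$\Lambda$-fungible** if, for every agent $i$, every $\xi\in\mathcal E_i$ and every redirection $\Gamma$,

$$\Gamma\xi\in\mathcal E_i\qquad\text{and}\qquad C_i(\Gamma\xi)\le\Lambda\,\big(1+C_i(\xi)\big).$$

Let $I(\xi)$ be the mutual information between $\omega$ and the signal. The data-processing inequality gives $I(\Gamma\xi)\le I(\xi)$. Hence the following technologies are fungible.

1. Costs are arbitrary increasing functions of $I(\xi)$, with or without a capacity constraint on $I(\xi)$. Here $\Lambda=1$, whatever the level of costs.
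2. All experiments are feasible and $\delta_iI\le C_i\le\Lambda\delta_iI$, for unknown $\delta_i\ge0$.
3. All experiments are feasible and cost at most $\Lambda$. An agent may, for example, know her own value for free.

Every unconstrained rational-inattention technology is of the third kind for some $\Lambda$, since no experiment costs more than the fully revealing one. An exogenous information structure is typically not fungible.

## 3. A Characterization of the Optimal Guarantee

We first define the single-agent benchmark. An **option** for agent $k$ is a pair $o=(q,t)$, consisting of a lottery $q\in\Delta(Y)$ and a price $t$. Let

$$u_k(o,\theta)=v_k(q,\theta)-t,\qquad r_k(o,\theta)=t+\sum_{i\in\{0,\dots,n\}\setminus\{k\}}v_i(q,\theta).$$

Thus $u_k$ is agent $k$'s payoff, and $r_k$ is the designer's profit if she collects everyone else's value.

Let $S$ be a finite set of signals, and let $\sigma\in\Delta(S\times\Theta)$ have marginal $\pi$. Define $R_k(\sigma)$ as the maximum of $\sum_{s,\theta}\sigma(s,\theta)r_k(o_s,\theta)$ over families of options $(o_s)_{s\in S}$ such that, for all $s,s'$,

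$$\sum_\theta\sigma(s,\theta)u_k(o_s,\theta)\ \ge\ \max\Big\{0,\ \sum_\theta\sigma(s,\theta)u_k(o_{s'},\theta)\Big\}.\tag{1}$$

This is an ordinary screening problem. Set

$$R_k=\inf_{S,\sigma}R_k(\sigma),\qquad R=\min_kR_k .$$

**Theorem 1.** *Fix an environment, $\Lambda\ge3$ and $\eta>0$.*

*(i) There is a mechanism whose expected profit is at least $R-\eta$ in every equilibrium, under every $\Lambda$-fungible technology.*

*(ii) There is a $\Lambda$-fungible rational-inattention technology under which every mechanism has an equilibrium, and no equilibrium of any mechanism has expected profit above $R+\eta$.*

So $R$ is the optimal guarantee. In the worst case, the designer would gain nothing by learning the technology and selecting the equilibrium. The guarantee is also independent of $\Lambda$, which affects only the size of the bets.

Part (ii) is the simpler direction: only one agent can learn, and her least favorable signal is cheap. Part (i) says that the designer does no worse when several agents can learn.

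A designer who knows no bound on the markup can approach the same profit by raising the stakes. Applying part (i) with $\Lambda=j+2$ and $\eta=1/j$ gives the following.

**Corollary 1.** *There is a sequence of mechanisms with this property. Under every unconstrained rational-inattention technology, for all sufficiently large $j$, every equilibrium of the $j$th mechanism has expected profit at least $R-1/j$.*

## 4. The Mechanism

The mechanism combines one menu for each agent. A **menu** $O_k$ is a finite family of options with prices in $[-2,2]$. A function $\lambda_k:\Theta\to\mathbb R$ is a **certificate** for $O_k$ if two conditions hold:

- Some $o^0\in O_k$ has $u_k(o^0,\theta)\ge0$ for all $\theta$.
- There are $\beta\ge0$ and a map $o\mapsto o^+$ from $O_k$ to itself such that, for all $o$ and $\theta$,

$$r_k(o,\theta)+\beta\,\big[u_k(o^+,\theta)-u_k(o,\theta)\big]\ \ge\ \lambda_k(\theta).\tag{2}$$

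An agent who chooses optimally cannot gain by replacing each $o$ with $o^+$. So (2) ensures that the expectation of $r_k$ is at least $\mathbb E\lambda_k$, whatever she knows.

**Lemma 1.** *For every $k$ and $\eta>0$, some menu has a certificate with $\mathbb E\lambda_k\ge R_k-\eta$.*

Now fix menus $O_1,\dots,O_n$, a number $\varepsilon\in(0,1/2)$ and a stake $B\ge1$.

**Messages.** Agent $k$ submits the following, all at once:

- a choice $c_k\in O_k\cup\{\mathrm{pass},\mathrm{out}\}$;
- for each $l<k$, an approval $a_{kl}\in\{0,1\}$ and a flag $f_{kl}\in\{0,1\}$;
- for each $i>k$, a bet $b_{ik}\in\{-1,0,1\}$ on agent $i$;
- a bet $b_{k-1}\in\{-1,0,1\}$ on agent $k-1$. Agent 1 places the bet $b_n$ on agent $n$.

Let $x_k$ be the indicator of $c_k=\mathrm{pass}$, let $m_k$ be the indicator of $c_k\in O_k$, and let $e_k=x_k+m_k$. For $i>k$, define

$$p_{ik}=(1-\varepsilon)a_{ik}+\varepsilon f_{ik},\qquad d_{ik}=a_{ik}+f_{ik}-(1-\varepsilon),\qquad F_k=\sum_{i>k}f_{ik}.$$

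**Allocation.** The first agent who does not pass is decisive. If she chose an option, it is executed subject to the approval of later agents. Formally, option $c_k$ is executed with probability

$$Q_k=x_1\cdots x_{k-1}\,m_k\prod_{i>k}p_{ik}.$$

Execution means that its lottery is run and agent $k$ pays its price. With the remaining probability, the status quo prevails.

**Side Payments.** These are paid to or by the designer, whatever the allocation.

- **(T1)** For each $i>k$, agent $i$ pays $B^2p_{ik}b_{ik}+\varepsilon^2f_{ik}$, and agent $k$ receives $B\,b_{ik}d_{ik}$.
- **(T2)** Agent $k$ pays $x_k\,(2-F_k/\varepsilon)$.
- **(T3)** Agent $k$ pays $B^2e_kb_k$, and the agent who placed $b_k$ receives $B\,b_k\big(e_k-(1-\varepsilon)\big)$.

Choosing "out" and setting everything else to zero yields the status quo and no payment. This is the exit message.

**Proposition 1.** *There is a constant $\kappa_n$, depending only on $n$, for which the following holds. Let $B$ exceed a threshold that depends only on $n$, $\Lambda$, $\varepsilon$ and the sizes of the menus. Then for all $\Theta$, $\pi$ and $v$, all certificates $\lambda_1,\dots,\lambda_n$, every $\Lambda$-fungible technology and every equilibrium, expected profit is at least*

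$$\min_k\mathbb E\lambda_k-\kappa_n\,\varepsilon\,\big(1+\max_k\|\lambda_k\|_\infty\big).$$

We explain the role of each payment. Under (T1), agent $k$ monitors all later agents. Her bet moves their price by much more than it moves her own payoff, and this keeps her expected winnings small. A later agent's rent is bounded by the probability of her flag, up to terms of order $\varepsilon$. That probability is in turn controlled by how much her messages vary with $\omega$.

Fungibility enters at one point. Suppose that both $c_k$ and $d_{ik}$ vary substantially with $\omega$. Agent $k$ could then redirect the experiment she already uses and predict $d_{ik}$, winning an amount of order $B$. So either flags are rare, or $c_k$ is nearly independent of $\omega$.

If flags are rare, later agents have almost no rents. Agent $k$ rarely passes, and the designer earns what $k$'s menu guarantees.

If $c_k$ is nearly independent of $\omega$, the entry fee (T3) removes agent $k$'s rent. The rebate in (T2) then makes her pass often enough to keep later agents' flags rare.

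In both cases passing is nearly independent of $\omega$. The mechanism therefore acts like a state-independent lottery over the $n$ single-agent problems.

## 5. Application: Auctions and Public Goods

Consider one good, worth nothing to the seller. Bidder $i$'s value $v_i(\theta)\in[0,1]$ may be arbitrarily correlated with the others' values.

**Theorem 2.** *For every $\Lambda\ge1$ and $\eta>0$ there is a single mechanism with the following property. For every $\Theta$, $\pi$ and $v$, every $\Lambda$-fungible technology and every equilibrium, expected revenue is at least*

$$\min\{\mathbb Ev_1,\mathbb Ev_2\}-\eta .$$

When all bidders have the same expected value, revenue is within $\eta$ of $W$. No guarantee can exceed $W$, because it may be that nobody can learn anything.

With a common value, $W$ is the entire surplus. The bidders' gross payoffs then sum to at most $\eta$, and so do their information costs. Hence the dissipation of surplus through learning, which drives Denti and Ravid's welfare results, disappears along with the rents.

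In any environment, the designer loses at most one agent's stake.

**Corollary 2.** *If $y^*$ attains $W$, then*

$$W-\max_k\Big(\mathbb Ev_k(y^*,\theta)-\min_\theta v_k(y^*,\theta)\Big)\ \le\ R\ \le\ W .$$

*In particular, $R\ge W-2$ for every $n$.*

For the lower bound, offer agent $k$ the alternative $y^*$ at price $\min_\theta v_k(y^*,\theta)$. For the upper bound, take an uninformative signal.

Corollary 2 matters most for public goods. With exogenous independent private values, the sum of $n$ rents can prevent a large and valuable project from being financed (Mailath and Postlewaite, 1990). Suppose agents still know their own values, but can also investigate anything else at a bounded cost. Then every project whose expected surplus exceeds 2 can be financed in expectation, in every equilibrium, however many agents there are.

## 6. The Role of Fungibility

Monotonicity of costs cannot replace our assumption.

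**Proposition 2.** *Consider one good with a nonconstant common value $v(\theta)\in[0,1]$. There are $c>0$ and a rational-inattention technology under which every mechanism has an equilibrium, and every equilibrium of every mechanism has expected revenue at most $\mathbb Ev-c$.*

In this technology each bidder can consult only her own source of information. The proof gives the same bound when those sources are observed exogenously.

The optimal guarantee is therefore discontinuous. It equals the full surplus for every finite $\Lambda$, and is strictly lower when attention cannot be redirected at all. In a fixed game, an impossible experiment and a very expensive one have the same consequences. For a designer who chooses the stakes, they do not.

## 7. Conclusion

Under exogenous information, each additional informed agent is another source of rents. Under fungible attention, each is also a potential monitor. We have shown that the second effect can be made to cancel the first for all but one agent, in every equilibrium and without knowledge of the level of information costs. How much of this survives with limited liability or risk aversion remains open.

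# Appendix

## A. Proof of Proposition 1

Fix an environment, certificates, a $\Lambda$-fungible technology and an equilibrium. Expectations are taken in that equilibrium, and $\bar\psi(\omega)=\mathbb E[\psi\mid\omega]$. Messages are independent across agents conditional on $\omega$.

We write $O(\varepsilon)$ for a quantity bounded by $\varepsilon$ times a constant that depends only on $n$. We write $o(1)$ for a quantity bounded in absolute value by a function of $n$, $\Lambda$, $\varepsilon$, the menu sizes and $B$ that tends to zero as $B\to\infty$. These bounds are uniform over environments, technologies and equilibria.

An agent can keep her experiment and replace her message by any function of that message. This leaves her cost unchanged, so it cannot raise her gross payoff. We call this fact **obedience**.

### A.1. Payoffs

For $i>k$, define

$$w_{ik}=x_1\cdots x_{k-1}m_k\Big(\prod_{j>k,\ j\ne i}p_{jk}\Big)v_i(c_k,\theta),\qquad G_{ik}=w_{ik}-B^2b_{ik}.$$

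Here $v_i(c_k,\theta)$ is the value of the chosen option's lottery, and $w_{ik}=0$ if $m_k=0$. Note that $|w_{ik}|\le m_k$.

Define $g_k(\mathrm{out})=0$ and

$$g_k(o)=x_1\cdots x_{k-1}\Big(\prod_{i>k}p_{ik}\Big)u_k(o,\theta)\quad(o\in O_k),\qquad g_k(\mathrm{pass})=V_k-2+F_k/\varepsilon,$$

where

$$V_k=\sum_{l>k}\Big(\prod_{j<l,\ j\ne k}x_j\Big)m_l\Big(\prod_{i>l}p_{il}\Big)v_k(c_l,\theta).$$

At most one term of $V_k$ is nonzero, so $|V_k|\le1$. Also $|g_k(o)|\le3$ and $g_k(o^0)\ge0$. Every $|g_k(c)|$ is at most $K:=3+n/\varepsilon$.

Agent $k$'s gross payoff is

$$\sum_{l<k}\Big[(1-\varepsilon)a_{kl}G_{kl}+\varepsilon f_{kl}(G_{kl}-\varepsilon)\Big]+\Big[g_k(c_k)-B^2e_kb_k\Big]+B\sum_{i>k}b_{ik}d_{ik}+B\,b_{k-1}\big(e_{k-1}-(1-\varepsilon)\big),\tag{3}$$

with index $0$ read as $n$ in the last term. The variables $G_{kl}$, $g_k(c)$ for fixed $c$, $b_k$, $d_{ik}$ and $e_{k-1}$ depend only on $\theta$ and the other agents' messages. So obedience applies separately to each component of her message.

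### A.2. Approvals and entry

Let $\varphi_{ik}=\mathbb Ef_{ik}$, $\Phi_k=\mathbb EF_k$ and $D_{ik}=\mathbb E|\bar d_{ik}|$.

**Lemma 2.** *For all $i>k$:*

*(a) $B\,|\mathbb Ed_{ik}|\le B\,\mathbb E[b_{ik}d_{ik}]\le2/B$.*

*(b) $\varepsilon\varphi_{ik}\le\min\{D_{ik},\,2\,\mathbb Em_k\}$.*

*(c) $\mathbb E[1-a_{ik}]=\varepsilon+\varphi_{ik}+o(1)$.*

*(d) Agent $i$'s expected payoff from $(a_{ik},f_{ik})$ is at most $3$, and at most $3\varepsilon+2\varphi_{ik}+o(1)$.*

*Proof.* Drop the indices $ik$. Replacing the bet by the constant $1$ or $-1$ shows that $\mathbb E[bd]\ge|\mathbb Ed|$.

Replacing $a$ by $0$ or by $1$, and $f$ by $0$ or by $a$, gives

$$\mathbb E[aG]\ge0\ge\mathbb E[(1-a)G],\qquad \mathbb E[fG]\ge\varepsilon\varphi,\qquad \mathbb E[aG]\le\mathbb E[fG]+\varepsilon.\tag{4}$$

Since $d=\varepsilon a-(1-\varepsilon)(1-a)+f$, the first pair of inequalities yields $\mathbb E[fG]\le\mathbb E[dG]$. Substituting the definition of $G$,

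$$\mathbb E[fG]+B^2\,\mathbb E[bd]\le\mathbb E[dw].\tag{5}$$

Both terms on the left are nonnegative. The right side is at most $2\,\mathbb Em_k\le2$. By conditional independence it also equals $\mathbb E[\bar d\,\bar w]\le D$. This proves (a) and (b).

Part (c) follows from $\mathbb Ed=\varepsilon+\varphi-\mathbb E[1-a]$ and (a).

By (4) and (5), the payoff in (d) is at most $\mathbb E[fG]+\varepsilon\le\mathbb E|d|+\varepsilon$. Now use $|d|\le2$ for the first bound. For the second, use $|d|\le\varepsilon+(1-a)+f$ and (c). ∎

Let $N_k=B^2\,\mathbb E[e_kb_k]$ be agent $k$'s expected entry fee.

**Lemma 3.** *For every $k$, we have $N_k\ge0$ and $\mathbb Ee_k=1-\varepsilon+o(1)$. The expected payoff from the bet $b_k$ is $o(1)$. Moreover, for every $c\ne\mathrm{out}$,*

$$\varepsilon N_k\ge(1-\varepsilon)\,\mathbb E[(1-e_k)g_k(c)].\tag{6}$$

*Proof.* Drop the index $k$ and let $\chi=\mathbb E[b(e-(1-\varepsilon))]$. The bettor's obedience gives $\chi\ge|\mathbb Ee-(1-\varepsilon)|$.

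Replacing "out" by $c$ gives $\mathbb E[(1-e)g(c)]\le B^2\,\mathbb E[(1-e)b]$. Since $e-(1-\varepsilon)=\varepsilon e-(1-\varepsilon)(1-e)$, it follows that

$$\varepsilon N\ge B^2\chi+(1-\varepsilon)\,\mathbb E[(1-e)g(c)].$$

This implies (6). Taking $c=o^0$ gives $\varepsilon N\ge B^2\chi\ge0$.

Replacing every choice by "out" gives $N\le\mathbb E\,g(c_k)\le K$. Hence $B\chi\le K/B$, and the remaining claims follow. ∎

### A.3. Redirecting attention

For each possible choice $c$ of agent $k$, define

$$\gamma_c(\omega)=\Pr(c_k=c\mid\omega),\qquad T_{k,c}=\mathbb E|\gamma_c-\mathbb E\gamma_c|,\qquad T_k=\sum_cT_{k,c}.$$

Thus $T_k$ measures how much agent $k$'s choice depends on $\omega$.

**Lemma 4.** *For every $k$, $\min\{T_k,\Phi_k\}=o(1)$.*

*Proof.* Let $\Pi$ be agent $k$'s expected gross payoff and $C$ her expected cost. By (3) and Lemmas 2 and 3, $\Pi\le3n+K+o(1)$. She can exit at no cost, so $C\le\Pi$.

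Fix $i>k$ and a choice $c$. Let $h$ be the function $\operatorname{sgn}\bar d_{ik}$ minus its mean. Let $h'$ be the function $\operatorname{sgn}(\gamma_c-\mathbb E\gamma_c)$ minus its mean. Both have mean zero and absolute value at most $2$. Therefore

$$\Gamma(\omega'|\omega)=\rho(\omega')\Big[1+\tfrac14h(\omega)h'(\omega')\Big]$$

is a redirection.

Consider the following deviation. Agent $k$ replaces each experiment $\xi$ that she uses by $\Gamma\xi$, and computes the message she would have sent after the resulting signal. She then sends the exit message with one change: she sets $b_{ik}=1$ if she would have chosen $c$.

Conditional on $\omega$, she bets with probability

$$\sum_{\omega'}\Gamma(\omega'|\omega)\gamma_c(\omega')=\mathbb E\gamma_c+\tfrac14h(\omega)T_{k,c}.$$

Since $\mathbb E[h\bar d_{ik}]\ge D_{ik}-|\mathbb Ed_{ik}|$ and $T_{k,c}\le1$, her gross payoff from the deviation is at least

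$$\tfrac B4\,T_{k,c}D_{ik}-2B\,|\mathbb Ed_{ik}|.$$

The deviation is feasible and costs at most $\Lambda(1+C)$. Because it is unprofitable, its gross payoff is at most

$$\Pi-C+\Lambda(1+C)\le\Lambda(1+\Pi).$$

Dividing by $B$ and using Lemma 2(a) gives $T_{k,c}D_{ik}=o(1)$. Sum over $c$ and $i$ and apply Lemma 2(b) to obtain $T_k\Phi_k=o(1)$. Hence $\min\{T_k,\Phi_k\}\le\sqrt{T_k\Phi_k}=o(1)$. ∎

### A.4. Passing

Define

$$U_k=\mathbb E[Q_ku_k(c_k,\theta)]=\mathbb E[m_kg_k(c_k)].$$

Replacing every option by $o^0$ shows that $U_k\ge0$.

**Lemma 5.** *For every $k$:*

*(a) $\Phi_k\le O(\varepsilon)+o(1)$.*

*(b) $\mathbb E\,g_k(c_k)-N_k\le U_k+o(1)$.*

*(c) $\mathbb E|\bar x_k-\mathbb Ex_k|=o(1)$.*

*In addition, $\mathbb Ex_n=0$.*

*Proof.* Replacing "pass" by $o^0$ leaves the entry fee unchanged, so $\mathbb E[x_kg_k(\mathrm{pass})]\ge0$. Since $g_k(\mathrm{pass})\le-1+F_k/\varepsilon$, we obtain

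$$\mathbb Ex_k\le\Phi_k/\varepsilon,\qquad \mathbb E[x_kg_k(\mathrm{pass})]\le\Phi_k/\varepsilon.\tag{7}$$

Because $F_n=0$, this gives $\mathbb Ex_n=0$. We now distinguish two cases.

*Case 1: $\Phi_k\le T_k$.* By Lemma 4, $\Phi_k=o(1)$, which proves (a). Part (b) follows from (7), from $N_k\ge0$, and from

$$\mathbb E\,g_k(c_k)=U_k+\mathbb E[x_kg_k(\mathrm{pass})].$$

Part (c) follows from (7) and $\mathbb E|\bar x_k-\mathbb Ex_k|\le2\,\mathbb Ex_k$.

*Case 2: $\Phi_k>T_k$.* By Lemma 4, $T_k=o(1)$, which proves (c). By conditional independence, for any choices $c$ and $c'$,

$$\Big|\mathbb E\big[\mathbf 1_{\{c_k=c\}}\,g_k(c')\big]-\Pr(c_k=c)\,\mathbb E\,g_k(c')\Big|\le KT_k=o(1).\tag{8}$$

Let $g^*=\max_{c\ne\mathrm{out}}\mathbb E\,g_k(c)$. Lemma 3 and (8) give

$$\mathbb E\,g_k(c_k)\le(1-\varepsilon)g^*+o(1).$$

Apply (6) to a maximizing $c$. Using (8) and $\mathbb E[1-e_k]=\varepsilon+o(1)$, we get

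$$N_k\ge(1-\varepsilon)g^*+o(1).$$

The left side of (b) is therefore at most $o(1)$. Since $U_k\ge0$, (b) holds.

For (a), suppose first that $\mathbb Em_k\le\varepsilon^2$. Then Lemma 2(b) gives $\Phi_k\le2n\varepsilon$.

Suppose instead that $\mathbb Em_k>\varepsilon^2$. Replacing every option by "pass" gives

$$\mathbb E[m_kg_k(\mathrm{pass})]\le U_k\le3\,\mathbb Em_k .$$

By (8), the left side is at least $\mathbb Em_k\cdot(-3+\Phi_k/\varepsilon)+o(1)$. Dividing by $\mathbb Em_k$ yields $\Phi_k\le6\varepsilon+o(1)$. ∎

### A.5. Profit

By (3) and Lemmas 2, 3 and 5, the agents' expected gross payoffs sum to at most $\sum_kU_k+O(\varepsilon)+o(1)$. Total expected surplus is $\sum_k\mathbb E[Q_k(u_k+r_k)(c_k,\theta)]$. Profit is surplus minus gross payoffs, so

$$\text{profit}\ \ge\ \sum_k\mathbb E[Q_kr_k(c_k,\theta)]-O(\varepsilon)-o(1).$$

Replacing each option $o$ by $o^+$ changes neither $Q_k$ nor any side payment. Obedience therefore gives

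$$\mathbb E\big[Q_k\big(u_k(c_k^+,\theta)-u_k(c_k,\theta)\big)\big]\le0 .$$

Multiplying (2) by $Q_k$ and taking expectations, we obtain $\mathbb E[Q_kr_k(c_k,\theta)]\ge\mathbb E[Q_k\lambda_k]$.

Let $P_k=x_1\cdots x_{k-1}(1-x_k)$. Then $Q_k\le P_k$, and $\sum_kP_k=1$ almost surely because $\mathbb Ex_n=0$. Moreover, almost surely,

$$1-\sum_kQ_k\le\sum_k(1-e_k)+\sum_{k}\sum_{i>k}(\varepsilon+1-a_{ik}).$$

By Lemmas 2(c), 3 and 5(a), the right side has expectation at most $O(\varepsilon)+o(1)$. Hence so does $\sum_k(P_k-Q_k)$.

Finally, conditional independence gives $\bar P_k=\bar x_1\cdots\bar x_{k-1}(1-\bar x_k)$. By Lemma 5(c), this is within $o(1)$, in $L^1$, of the constant

$$\alpha_k=\mathbb Ex_1\cdots\mathbb Ex_{k-1}\,(1-\mathbb Ex_k).$$

These constants are nonnegative and sum to one. Combining the estimates,

$$\text{profit}\ \ge\ \sum_k\alpha_k\,\mathbb E\lambda_k-\big(O(\varepsilon)+o(1)\big)\big(1+\max_k\|\lambda_k\|_\infty\big).$$

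Take $B$ large enough that the $o(1)$ term is at most $\varepsilon$. ∎

## B. Proof of Lemma 1

Drop the index $k$ from $u_k$ and $r_k$, and assume $\eta\le1$. We construct a certificate with expectation at least $R_k-3\eta$, which suffices.

Let $\mathcal O=\Delta(Y)\times[-1,1]$ and $o_0=(y_0,0)$. On $\mathcal O\times\Theta$ we have $|u|\le2$. Let $H\geq 1$ bound $|r|$ there, and set $A=H+(H+1)/\min_\theta\pi(\theta)$.

Choose an integer $\ell\ge2H/\eta$, and then $\beta\ge\ell A/\eta$. Finally choose an integer $N\ge\max\{2\beta,\ell\}$ so large that, among any $N-\ell+2$ points of $[-2,2]^\Theta$, two are within $\eta/\beta$ in the sup norm.

*Step 1: a sequence of options.* Let $\sigma$ be a distribution on $\{1,\dots,N\}\times\Theta$ with marginal $\pi$. Take an optimal solution of the screening problem for the signals of positive probability.

Participation implies that every price is at most $1$. Some type has payoff zero, since otherwise all prices could be raised. Her incentive constraints imply that every price is at least $-1$. Assign to each null signal the option of some other, non-null signal. By (1),

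$$R_k\le\max_{(o_1,\dots,o_N)\in\mathcal O^N}\ \sum_{j,\theta}\sigma(j,\theta)\Big[r(o_j,\theta)+\beta\big(u(o_j,\theta)-u(o_{j-1},\theta)\big)\Big].$$

This holds for every $\sigma$. The objective is affine in $\sigma$ and in $(o_1,\dots,o_N)$, and both range over compact convex sets. By the minimax theorem, there are $o_1,\dots,o_N$ such that

$$\lambda^*(\theta):=\min_{1\le j\le N}\Big[r(o_j,\theta)+\beta\big(u(o_j,\theta)-u(o_{j-1},\theta)\big)\Big]\tag{9}$$

satisfies $\mathbb E\lambda^*\ge R_k\ge0$.

Averaging the bracket over $j$ gives $\lambda^*\le H+2\beta/N\le H+1$. Together with $\mathbb E\lambda^*\ge0$, this implies $\lambda^*\ge-(H+1)/\min_\theta\pi(\theta)$. Then (9) and $u(o_0,\cdot)=0$ give

$$u(o_j,\theta)\ge-jA/\beta\qquad\text{for all }j,\theta.\tag{10}$$

*Step 2: smoothing.* For $0\le j\le N-\ell+1$, let $\hat o_j=(o_j+\dots+o_{j+\ell-1})/\ell$. By (10), $u(\hat o_0,\cdot)\ge-\eta$. Also $|r(\hat o_{j+1},\cdot)-r(\hat o_j,\cdot)|\le2H/\ell\le\eta$.

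Averaging the bracket in (9) over the indices $j+1,\dots,j+\ell$ therefore gives, for $0\le j\le N-\ell$,

$$r(\hat o_j,\theta)+\beta\big[u(\hat o_{j+1},\theta)-u(\hat o_j,\theta)\big]\ge\lambda^*(\theta)-\eta .$$

*Step 3: closing the menu.* By the choice of $N$, there are $j_1<j_2$ such that $u(\hat o_{j_1},\cdot)$ and $u(\hat o_{j_2},\cdot)$ are within $\eta/\beta$. Take the menu $\hat o_0,\dots,\hat o_{j_2-1}$. Set $\hat o_j^+=\hat o_{j+1}$ for $j<j_2-1$, and $\hat o_{j_2-1}^+=\hat o_{j_1}$.

Lower every price by $\eta$. The first option now gives a nonnegative payoff in every state, and (2) holds with $\lambda_k=\lambda^*-3\eta$. ∎

## C. Proofs of Theorems 1 and 2

**Proof of Theorem 1(i).** By Lemma 1, choose menus whose certificates satisfy $\mathbb E\lambda_k\ge R_k-\eta/2$. Choose $\varepsilon$ so that the error term in Proposition 1 is at most $\eta/2$. Then choose $B$ as in that proposition. ∎

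**Proof of Theorem 1(ii).** Choose $k$ and $\sigma\in\Delta(S\times\Theta)$ with $R_k(\sigma)\le R+\eta/2$, and let $\omega=(s,\theta)$ have distribution $\sigma$. Agents other than $k$ have only uninformative experiments, at zero cost. Agent $k$ can choose any experiment, at cost

$$C_k(\xi)=\delta I(\xi)+3\cdot\mathbf 1\{\xi\text{ is not a garbling of }s\},$$

where $\delta>0$ is chosen below.

Mutual information is strictly increasing in the Blackwell order, and the indicator is weakly increasing. So this technology represents rational inattention. It is $3$-fungible, because $C_k(\Gamma\xi)\le\delta I(\xi)+3$.

Fix a mechanism and any strategies of the other agents. Their messages are independent of $\omega$, so each message of agent $k$ amounts to an option. Let $t^0$ be the lowest price among these options. Without information she can obtain $-1-t^0$, and with any information her gross payoff is at most $1-t^0$. She therefore uses only garblings of $s$.

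By the data-processing inequality, it suffices for her to choose a map from $S$ to distributions over messages, at cost $\delta$ times its mutual information. This cost is convex and continuous in the map. Kakutani's theorem then yields an equilibrium.

In any equilibrium, let $o_s$ be the average option she obtains given $s$. She could observe $s$ at a cost of at most $\delta\log|S|$, and then mimic another signal or exit. Hence $(o_s)$ satisfies (1) up to an additive error of $\delta\log|S|$. Every other agent can exit, and so pays at most her value in expectation.

Profit is thus at most the value of the linear program defining $R_k(\sigma)$, with its constraints relaxed by $\delta\log|S|$. The value of a feasible, bounded linear program is continuous in such a relaxation. For small $\delta$, chosen independently of the mechanism, profit is at most $R+\eta$. ∎

**Proof of Theorem 2.** Use only bidders 1 and 2. All other bidders receive nothing and pay nothing. Let $O_1$ consist of the single option that gives the good to bidder 2 at price zero. Let $O_2$ consist of the single option that gives it to bidder 1 at price zero.

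Then $u_1=u_2=0$ on these menus. So $\lambda_1=v_2$ and $\lambda_2=v_1$ are certificates, with $\beta=0$, and both are bounded by $1$. Apply Proposition 1 with $n=2$ and $2\kappa_2\varepsilon\le\eta$. Neither the menus, nor $\varepsilon$, nor $B$ depends on $\Theta$, $\pi$ or $v$. ∎

## D. Proof of Proposition 2

Let $\mu=\mathbb Ev$, and fix $0<\gamma<1/n$. Let $s\in\{-1,1\}^n$ and $\theta$ have joint distribution

$$\Pr(s,\theta)=2^{-n}\pi(\theta)\Big[1+\gamma\,(v(\theta)-\mu)\sum_is_i\Big].$$

The signals $s_i$ are independent and uniform, and

$$\mathbb E[v\mid s]=\mu+\gamma\operatorname{Var}(v)\sum_is_i>0 .$$

Consider the linear program that maximizes revenue over direct mechanisms, subject to interim incentive and participation constraints, when bidder $i$ observes $s_i$. It attains its value, which is at most $\mu$.

Suppose the value equals $\mu$. Then the good is always sold and every type has payoff zero. Some bidder $i$ receives the good with positive probability when all reports are $-1$. Signals are independent, and raising $s_i$ from $-1$ to $1$ raises the conditional value by $2\gamma\operatorname{Var}(v)$. So her type $s_i=1$ earns a strictly positive payoff by reporting $-1$. This is a contradiction. Hence the value is $\mu-2c$ for some $c>0$.

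Now let $\mathcal E_i$ consist of the garblings of $s_i$, with $C_i=\delta I$. This technology represents rational inattention, and equilibria exist as in the proof of Theorem 1(ii).

Each bidder can observe $s_i$ at cost $\delta\log2$. So any equilibrium of any mechanism induces a direct mechanism that satisfies the ex-ante weighted constraints of the program up to $\delta\log2$. By continuity of the program's value, revenue is at most $\mu-c$ when $\delta$ is small. ∎
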